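\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Boundary Values of Inner Multipliers]{A Short Proof of the Boundary
Value Theorem for Inner Multipliers on Spaces with Complete
Nevanlinna-Pick Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

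\begin{abstract}
Let $k$ be a complete Nevanlinna-Pick kernel on the unit ball of
$\mathbb{C}^d$, and let $\phi$ be an operator-valued multiplier whose
multiplication operator is a partial isometry. Under a boundary hypothesis on
$k$, Greene, Richter, and Sundberg proved that the boundary values of $\phi$
are almost everywhere partial isometries of one and the same rank.

We give a short proof of their theorem in its full generality. Their maximal
function argument, and the Hardy space theory behind it, are replaced by a
pointwise bound for $\phi-\phi\phi^*\phi$ and Fatou's lemma. One further
estimate shows that the boundary hypothesis can be replaced by the condition
that $k_\lambda(\lambda)\to\infty$ along almost every radius. For nonconstant
$k$ this condition is also necessary.

For the Drury-Arveson space, the case which shows that Arveson's curvature
invariant is an integer, we give a second proof that uses only the norms of
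the monomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_d$ be the open unit ball of $\mathbb{C}^d$, $d\geq 1$, and let $\sigma$
be normalized surface measure on $\partial B_d$. Throughout, $\HH(k)$ is a
Hilbert space of analytic functions on $B_d$ with a reproducing kernel
$k_\lambda(z)$ such that $k_0\equiv 1$. Its multiplier algebra is $M(k)$, with
norm $\|\cdot\|_M$. We call $k$ a \emph{complete Nevanlinna-Pick (NP) kernel}
if
\begin{equation}\label{cnp}
1-\frac{1}{k_\lambda(z)}=b(z)b(\lambda)^*,\qquad z,\lambda\in B_d,
\end{equation}
for a row $b=(b_1,b_2,\dots):B_d\to\BB(\ell^2,\mathbb{C})$ of analytic
functions. The Hardy and Dirichlet spaces of the disc have such kernels, and
so does the Drury-Arveson space $H^2_d$, for which $b(z)=(z_1,\dots,z_d)$.
Every complete NP kernel satisfies
\begin{equation}\label{onepoint}
k_\lambda\in M(k)\quad\text{and}\quad
\Big\|1-\frac{k_\lambda}{k_\lambda(\lambda)}\Big\|_M^2\leq
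1-\frac{1}{k_\lambda(\lambda)}\qquad\text{for all }\lambda\in B_d
\end{equation}
(see Lemma~\ref{majorant}). In the language of \cite{GRS}, this says that the
one point extremal functions are contractive multipliers.

The letters $\DD$ and $\EE$ stand for separable Hilbert spaces, and
$\HH(k,\DD)=\HH(k)\otimes\DD$ is viewed as a space of $\DD$-valued functions.
Scalar multipliers act on it with unchanged norm. An analytic function
$\phi:B_d\to\BB(\EE,\DD)$ is an \emph{operator-valued multiplier} if
$\Phi f=\phi f$ defines a bounded operator $\Phi:\HH(k,\EE)\to\HH(k,\DD)$. The
reproducing property then gives
\begin{equation}\label{adjoint}
\Phi^*(k_\lambda x)=k_\lambda\,\phi(\lambda)^*x,\qquad x\in\DD,\ \lambda\in B_d.
\end{equation}
So $\|\phi(\lambda)\|\leq\|\Phi\|$, and $\phi$ has boundary values $\phi(z)$
for a.e.\ $z\in\partial B_d$. The multiplication operator $\Phi$ is
\emph{inner} if it is a partial isometry.

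McCullough and Trent \cite{MT} showed that for a complete NP kernel each
multiplier invariant subspace of $\HH(k,\DD)$ is the range of an inner
multiplication operator; for $H^2_d$ see also Arveson \cite{Arv2}. In the
classical Beurling-Lax-Halmos theorem one also knows what the boundary values
of $\phi$ look like. That part of the analogy was supplied by Greene, Richter,
and Sundberg \cite[Theorems 1.4 and 3.2]{GRS}.

\begin{thm}\label{main}
Let $k$ be a complete NP kernel or, more generally, a kernel that satisfies
\eqref{onepoint}. Suppose that $\HH(k)$ has a dense subset
$\PP\subseteq C(\overline{B_d})$ with
\begin{equation}\label{hyp}
\lim_{\lambda\to z}\frac{\|pk_\lambda\|}{\|k_\lambda\|}=|p(z)|,
\qquad p\in\PP,\ z\in\partial B_d.
\end{equation}
If $\Phi:\HH(k,\EE)\to\HH(k,\DD)$ is inner, with multiplier $\phi$ and range
$\MM$, then for a.e.\ $z\in\partial B_d$ the operator $\phi(z)$ is a partial
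isometry of rank
\begin{equation}\label{m}
m=\sup_{\lambda\in B_d}\rank\phi(\lambda)
=\sup_{\lambda\in B_d}\dim\{f(\lambda):f\in\MM\}.
\end{equation}
\end{thm}

This theorem answered Arveson's question \cite{Arv1} whether his curvature
invariant is an integer. See \cite{Fang} and \cite{BJ} for later work on that
invariant, \cite{JM} for an application to unbounded multipliers, and
\cite[Section 3]{CHS} for the failure of the analogous statement in the
Bergman space.

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{GRS}. Most of its work goes into a convergence theorem: for every
$f\in\HH(k,\DD)$ the quantity
\begin{equation}\label{N}
N_\lambda(f)=\frac{\|(f-f(\lambda))k_\lambda\|}{\|k_\lambda\|}
\end{equation}
tends to $0$ within the Kor\'anyi approach regions at almost every boundary
point. To this end the authors derive \eqref{onepoint} from the
McCullough-Trent theorem, construct a pluriharmonic majorant, embed $\HH(k)$
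in the Hardy space of the ball to obtain boundary values for all of
$\HH(k,\DD)$, represent the majorant as the invariant Poisson integral of a
measure, and apply the weak-type inequality for its maximal function.

Our point is that no such convergence theorem is needed. We shall see that
\[
\|(\phi(\lambda)-\phi(\lambda)\phi(\lambda)^*\phi(\lambda))y\|
\leq N_\lambda(\Phi y),\qquad y\in\EE.
\]
The left side is already known to have boundary values, so it is enough to
bound averages over spheres, and for that the mean value property suffices. Of
the steps listed above only the majorant remains, and we obtain it directly
from \eqref{cnp}. The majorant, the test functions $k_\lambda f$, the
approximation by elements of $\PP$, and the use of determinants for the rank
all come from \cite{GRS}, but we prove everything that we take from there. The
proof of Theorem~\ref{main} occupies Sections 2 and 3.

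The rest of the paper is not needed for Theorem~\ref{main}. In \cite{GRS} the
hypothesis \eqref{hyp} is verified for a class of unitarily invariant kernels
by a compactness argument. In Section 4 we replace this verification by one
inequality, valid for every complete NP kernel, and obtain the following sharp
result. We have not found it in the literature.

\begin{thm}\label{sharp}
Let $k$ be any complete NP kernel, and let
\[
X=\{z\in\partial B_d: k_{rz}(rz)\to\infty\text{ as }r\to1\}.
\]
If $\Phi$ is inner, then $\phi(z)$ is a partial isometry of rank $m$ for a.e.\
$z\in X$. If $k\not\equiv1$, then there is an inner $\Phi$ such that $\phi(z)$
fails to be a partial isometry for a.e.\ $z\notin X$.
\end{thm}

In Section 5 we give a different and still shorter argument for $H^2_d$, which
uses neither kernel functions nor the majorant, and we apply it to the
curvature invariant.

\section{Preliminaries}

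We use two classical facts about a bounded analytic function on $B_d$. If it
takes values in a separable Hilbert space, then it has radial limits in norm
a.e. If it is scalar-valued and not identically zero, then these limits are
nonzero a.e. Both reduce to the case $d=1$ by integration over slices (see
\cite{Rudin}, and \cite{RR} for vector-valued functions).

Let $\phi$ be an operator-valued multiplier. Apply the first fact to
$\phi(\lambda)y$ and $\phi(\overline{\lambda})^*x$, with $x$ and $y$ in
countable dense sets. It follows that for a.e.\ $z\in\partial B_d$
\begin{equation}\label{sot}
\phi(rz)\to\phi(z)\quad\text{and}\quad\phi(rz)^*\to\phi(z)^*
\quad\text{strongly as }r\to1.
\end{equation}
A nontangential limit is in particular a radial limit, so these are the
boundary values that appear in \cite{GRS}.

If $k_\lambda\in M(k)$, then \eqref{N} defines a seminorm $N_\lambda$ on
$\HH(k,\DD)$. The function $(f-f(\lambda))k_\lambda$ vanishes at $\lambda$, so
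it is orthogonal to $k_\lambda f(\lambda)$, and
\begin{equation}\label{pyth}
N_\lambda(f)^2=\frac{\|k_\lambda f\|^2}{\|k_\lambda\|^2}-\|f(\lambda)\|^2.
\end{equation}

The next lemma provides the majorant of \cite[Lemma 2.2]{GRS}. It is the real
part of what is now called the Sarason function of $f$; see \cite{AHMR}, where
the inequality is likewise obtained from the row $b$.

\begin{lemma}\label{majorant}
Complete NP kernels satisfy \eqref{onepoint}. If $k$ satisfies
\eqref{onepoint} and $f\in\HH(k,\DD)$, then
\[
u_f(\lambda)=2\Re\la f,k_\lambda f\ra-\|f\|^2
\]
is the real part of an analytic function on $B_d$, $u_f(0)=\|f\|^2$, and
$N_\lambda(f)^2\leq u_f(\lambda)$.
\end{lemma}

\begin{proof}
Write $c=k_\lambda(\lambda)$. If $k_\lambda\in M(k)$, then on expanding the
squares each of the inequalities
\begin{equation}\label{two}
\|k_\lambda f-f\|^2\leq(1-\tfrac1c)\|k_\lambda f\|^2,\qquad
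\|f-\tfrac1c k_\lambda f\|^2\leq(1-\tfrac1c)\|f\|^2
\end{equation}
turns into
\begin{equation}\label{maj}
\tfrac1c\|k_\lambda f\|^2\leq u_f(\lambda).
\end{equation}

Let $k$ be a complete NP kernel. Since $(1-b(z)b(\lambda)^*)k_\lambda(z)=1$ is
a positive kernel, multiplication by $b$ is a contraction
$M_b:\HH(k,\ell^2)\to\HH(k)$. Hence $1-1/k_\lambda=b\,b(\lambda)^*$ is a
multiplier of norm at most $\|b(\lambda)\|=(1-1/c)^{1/2}<1$. The geometric
series shows that $k_\lambda\in M(k)$, and multiplying $k_\lambda f$ by
$1-1/k_\lambda$ gives the first inequality in \eqref{two}. So the second one
holds for all $f$, and that is \eqref{onepoint}.

Now assume only \eqref{onepoint}. Then \eqref{maj} holds, and
$N_\lambda(f)^2\leq u_f(\lambda)$ by \eqref{pyth}. Also \eqref{maj} gives
$\|k_\lambda f\|\leq2\|k_\lambda\|^2\|f\|$, which is locally bounded in
$\lambda$ by the uniform boundedness principle. Thus the vectors $g$ for which
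$\la g,k_\lambda f\ra$ is analytic in $\lambda$ form a closed subspace. It
contains every $k_wx$, because
$\la k_wx,k_\lambda f\ra=k_w(\lambda)\la x,f(w)\ra$, and hence it contains
$f$. Finally, $u_f(0)=\|f\|^2$ since $k_0\equiv1$.
\end{proof}

\section{Boundary values of inner multipliers}

We first dispose of the rank. The two suprema in \eqref{m} agree, since
$\HH(k,\EE)$ contains the constants and so
$\ran\phi(\lambda)=\{f(\lambda):f\in\ran\Phi\}$.

\begin{lemma}\label{rank}
If $\phi$ is an operator-valued multiplier and
$m=\sup_{\lambda\in B_d}\rank\phi(\lambda)$, finite or infinite, then
$\rank\phi(z)=m$ for a.e.\ $z\in\partial B_d$.
\end{lemma}

\begin{proof}
Fix orthonormal bases of $\EE$ and $\DD$. An operator has rank at least $s$
exactly when its matrix has a nonzero $s\times s$ minor. The countably many
minors of $\phi$ are bounded analytic functions. Hence for $z$ outside one
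null set, a minor of $\phi(z)$ is zero if and only if the same minor of
$\phi(\lambda)$ is zero for all $\lambda\in B_d$. For such $z$ and every
integer $s\geq1$ we have $\rank\phi(z)\geq s$ if and only if $m\geq s$.
\end{proof}

An operator $A$ is a partial isometry if and only if $A=AA^*A$. Accordingly,
we put
\[
R(\lambda)=\phi(\lambda)-\phi(\lambda)\phi(\lambda)^*\phi(\lambda),
\]
both in $B_d$ and a.e.\ on $\partial B_d$. Since $\phi$ is bounded,
\eqref{sot} shows that $R(rz)\to R(z)$ strongly for a.e.\ $z$.

\begin{lemma}\label{defect}
If $\Phi$ is inner and $k_\lambda\in M(k)$, then
$\|R(\lambda)y\|\leq N_\lambda(\Phi y)$ for all $y\in\EE$.
\end{lemma}

\begin{proof}
Let $h=\Phi(k_\lambda y)-k_\lambda\phi(\lambda)y$, so that
$\|h\|=\|k_\lambda\|N_\lambda(\Phi y)$. By $\Phi\Phi^*\Phi=\Phi$ and
\eqref{adjoint},
\[
\Phi\Phi^*h=\Phi\big(k_\lambda y-k_\lambda\phi(\lambda)^*\phi(\lambda)y\big).
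\]
The value of this function at $\lambda$ is $\|k_\lambda\|^2R(\lambda)y$. Since
$\|\Phi\Phi^*\|\leq1$, that value has norm at most $\|k_\lambda\|\,\|h\|$.
\end{proof}

We prove Theorem~\ref{main} in a local form, which takes no extra work.

\begin{thm}\label{local}
Let $k$ satisfy \eqref{onepoint}, and let $X\subseteq\partial B_d$ be a Borel
set. Suppose that $\PP\subseteq\HH(k)$ has dense linear span, and that
$N_{rz}(p)\to0$ as $r\to1$ whenever $p\in\PP$ and $z\in X$. If $\Phi$ is
inner, then $\phi(z)$ is a partial isometry of rank $m$ for a.e.\ $z\in X$.
\end{thm}

\begin{proof}
Fix $y\in\EE$ and put $f=\Phi y$. Let $p=\sum_ip_ix_i$ be a finite sum with
$p_i\in\PP$ and $x_i\in\DD$. By Lemmas~\ref{defect} and~\ref{majorant},
\[
\|R(rz)y\|\leq N_{rz}(f-p)+N_{rz}(p)
\leq u_{f-p}(rz)^{1/2}+\sum_i\|x_i\|N_{rz}(p_i).
\]
Let $r\to1$ along a sequence. For $z\in X$ the last sum tends to $0$, so
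Fatou's lemma and the mean value property of $u_{f-p}\geq0$ give
\[
\int_X\|R(z)y\|^2\,d\sigma(z)\leq
\liminf_{r\to1}\int_{\partial B_d}u_{f-p}(rz)\,d\sigma(z)=\|f-p\|^2.
\]
The sums $p$ are dense in $\HH(k,\DD)$, so $R(z)y=0$ a.e.\ on $X$. Letting $y$
run through an orthonormal basis of $\EE$, we get $R(z)=0$ a.e.\ on $X$. The
rank is given by Lemma~\ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p\in\PP$ and $z\in\partial B_d$, then \eqref{pyth}, \eqref{hyp}, and the
continuity of $p$ give $N_{rz}(p)^2\to|p(z)|^2-|p(z)|^2=0$. So
Theorem~\ref{local} applies with $X=\partial B_d$.
\end{proof}

The scalar statement \cite[Theorem 1.2]{GRS} is the case $\DD=\mathbb{C}$.
Indeed, if $\sum_nM_{\varphi_n}M_{\varphi_n}^*$ is a nonzero projection, then
the row $\phi=(\varphi_1,\varphi_2,\dots)$ defines an inner $\Phi$ with $m=1$,
and the conclusion reads $\sum_n|\varphi_n(z)|^2=1$ a.e.

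\section{Arbitrary complete NP kernels}

For a complete NP kernel we can take for $\PP$ the kernel functions
themselves. The estimate that shows this adapts the familiar proof that a
contraction and its adjoint fix the same vectors.

\begin{lemma}\label{kernels}
Let $k$ be a complete NP kernel, let $\mu\in B_d$, and put $C=\|k_\mu\|_M$.
Then
\[
N_\lambda(k_\mu)^3\leq\frac{4C^5}{\|k_\lambda\|}\qquad\text{for all }
\lambda\in B_d.
\]
\end{lemma}

\begin{proof}
Let $q=k_\mu-k_\mu(\lambda)$ and $g=qk_\lambda$. Then $\|q\|\leq2C$ and
$N_\lambda(k_\mu)=\|g\|/\|k_\lambda\|$. Let $T:\HH(k,\ell^2)\to\HH(k)$ be
multiplication by $b-b(\lambda)$. By \eqref{cnp} we have
$q=k_\mu(\lambda)k_\mu\,(b-b(\lambda))b(\mu)^*$. Hence $g=Th$, where
\[
h=k_\mu(\lambda)\,k_\mu k_\lambda\,b(\mu)^*,\qquad\|h\|\leq C^2\|k_\lambda\|.
\]
Next, $T^*g=M_b^*g-g\,b(\lambda)^*$, and both terms have norm at most $\|g\|$.
Since $(1-b\,b(\lambda)^*)g=q$, we obtain
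\[
\|T^*g\|^2\leq2\|g\|^2-2\Re\la g,b\,b(\lambda)^*g\ra=2\Re\la g,q\ra
\leq4C\|g\|.
\]
Therefore $\|g\|^4=|\la T^*g,h\ra|^2\leq4C^5\|g\|\,\|k_\lambda\|^2$, which is
the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The function $k_\lambda(\lambda)=(1-\|b(\lambda)\|^2)^{-1}$ is continuous on
$B_d$, so $X$ is a Borel set. By Lemma~\ref{kernels}, Theorem~\ref{local}
applies with $\PP=\{k_\mu:\mu\in B_d\}$. This proves the first statement.

For the second take $\Phi=M_b$. By \eqref{cnp} and \eqref{adjoint},
$M_bM_b^*k_\lambda=k_\lambda-1$ for all $\lambda$. Thus $M_bM_b^*$ is the
projection onto $\{f:f(0)=0\}$, and $M_b$ is inner. If $k\not\equiv1$, then
$b(z)\neq0$ a.e.\ by Lemma~\ref{rank}. On the other hand, for a.e.\
$z\notin X$ we get from \eqref{sot} that
\[
\|b(z)\|^2=\lim_{r\to1}\|b(rz)^*\|^2=1-\lim_{r\to1}\frac{1}{k_{rz}(rz)}<1.
\]
An operator with norm strictly between $0$ and $1$ is not a partial isometry.
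\end{proof}

\begin{exam}
Let $k_\lambda(z)=\sum_{n\geq0}a_n\la z,\lambda\ra^n$ be a unitarily invariant
complete NP kernel. Then $X=\partial B_d$ if $\sum_na_n=\infty$, and
$X=\emptyset$ otherwise. So the conclusion of Theorem~\ref{main} holds
whenever $\sum_na_n=\infty$. This covers $H^2_d$ and the weighted Dirichlet
spaces with $a_n=(n+1)^{-\alpha}$, $0\leq\alpha\leq1$.

In \cite[Theorem 4.3]{GRS} the same conclusion is reached under the further
assumptions $a_1>0$ and $a_n/a_{n+1}\to1$. The authors proposed to remove the
last assumption by proving that it is automatic \cite[Conjecture 4.5]{GRS}.
Theorem~\ref{sharp} removes it without deciding that conjecture.
\end{exam}

\section{The space $H^2_d$ and contractive Hilbert modules}

In $H^2_d$ the normalized kernel functions can be replaced by the powers of a
coordinate function. The following proof does not use the lemmas above, and it
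works on every slice.

\begin{prop}\label{DA}
Let $\Phi:H^2_d(\EE)\to H^2_d(\DD)$ be inner, and let $w\in\partial B_d$. Then
the radial limit $\phi(\zeta w)$ is a partial isometry for a.e.\ $\zeta$ on
the unit circle.
\end{prop}

\begin{proof}
After a unitary change of variables, $w=(1,0,\dots,0)$. A vector-valued
function $f=\sum_\alpha c_\alpha z^\alpha$ has
$\|f\|^2=\sum_\alpha\frac{\alpha!}{|\alpha|!}\|c_\alpha\|^2$. The norms
$\|z_1^nz^\alpha\|$, $n\geq0$, are all equal to $1$ if $z^\alpha$ is a power
of $z_1$, and otherwise they decrease to $0$. Hence the slice
$f_w(\zeta)=f(\zeta w)$ lies in the vector-valued Hardy space of the disc, and
\begin{equation}\label{slice}
\|f_w\|_{H^2}=\inf_{n\geq0}\|z_1^nf\|\leq\|f\|.
\end{equation}

Fix $y\in\EE$, and put $f=\Phi y$ and $g_n=\Phi^*(z_1^nf)$. Since
$z_1^nf=\Phi(z_1^ny)$, we have $\Phi g_n=z_1^nf$. Passing to radial limits on
the slice gives $\phi(\zeta w)g_n(\zeta w)=\zeta^n\phi(\zeta w)y$, that is,
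$y-\zeta^{-n}g_n(\zeta w)\in\ker\phi(\zeta w)$ for a.e.\ $\zeta$. As
$\phi(\zeta w)$ is a contraction,
\[
\|\phi(\zeta w)y\|\leq\dist(y,\ker\phi(\zeta w))\leq\inf_n\|g_n(\zeta w)\|.
\]
By \eqref{slice}, the $L^2$-norm of the right side over the circle is at most
$\inf_n\|g_n\|\leq\inf_n\|z_1^nf\|=\|f_w\|_{H^2}$, and this is the $L^2$-norm
of the left side. So equality holds a.e. Using a countable dense set of
vectors $y$, we find that for a.e.\ $\zeta$ we have
$\|\phi(\zeta w)y\|=\dist(y,\ker\phi(\zeta w))$ for all $y\in\EE$. This says
that $\phi(\zeta w)$ is a partial isometry.
\end{proof}

Integration over slices now shows again that $\phi(z)$ is a partial isometry
for $\sigma$-a.e.\ $z$, and Lemma~\ref{rank} gives its rank.

We close with the application made in \cite[Theorem 5.2]{GRS}. Arveson
\cite{Arv2} showed that a pure contractive Hilbert module $\HH$ of finite rank
over $\mathbb{C}[z_1,\dots,z_d]$ is unitarily equivalent to a quotient
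$H^2_d(\DD)/\ran\Phi$, with $\dim\DD=\rank\HH$ and $\Phi$ inner, and that its
curvature invariant is
\[
K(\HH)=\int_{\partial B_d}\trace\big(1_\DD-\phi(z)\phi(z)^*\big)\,d\sigma(z).
\]
We have just seen that $\phi(z)\phi(z)^*$ is a.e.\ a projection of rank $m$.
Hence $K(\HH)=\rank\HH-m$, which is an integer.

\end{document}
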